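# Optimal fidelity-based quantum speed limits for open quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the optimal bounds on the decay rate of the fidelities commonly used in quantum speed limits (QSLs), and the exact Mandelstam–Tamm limit for Markovian open systems. We split the velocity of the state into a drift with standard deviation $\Delta$ and a positive jump term with rate $\gamma$. For any dynamics and any initial state, the Bures fidelity obeys $-\dot F\le\gamma F+2\Delta\sqrt{F(1-F)}$. Minimized over splittings, this estimate is sharp, and below an explicit fidelity threshold it is strictly stronger than the quantum Fisher information bound. For three generalized fidelities, the optimal rates give one and the same QSL, which implies the bounds that Osán *et al.* obtained for them. For time-independent Lindblad generators, we determine the infimum of the fidelity compatible with the initial values of $\gamma$ and $\Delta$. It is given by a Szegő-type integral, reduces to $\cos^2\Delta t$ and $e^{-\gamma t}$ in the two limiting cases, and strictly improves the integrated rate bound between them. In the damped Jaynes–Cummings model, our bounds are exact in regimes where the earlier ones are not.

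## I. Introduction

Any device that stores or processes quantum information is constrained by how fast a state can move away from its starting point. Quantum speed limits quantify this constraint. For isolated systems, the basic results are those of Mandelstam and Tamm (MT) and of Margolus and Levitin [1]. The MT bound needs only the energy uncertainty of the initial state, and it is the best bound in terms of that number.

For open systems, Deffner and Lutz [2] estimated the derivative of the Bures fidelity by norms of the generator, assuming a pure initial state. Mixed states were then treated through other fidelities [3–5]. Osán, Alvarez, Portesi and Lamberti [6] unified these results. If a fidelity satisfies $|\dot{\mathcal F}|\le B(t)$, then

$$
\tau\ge\frac{1-\mathcal F(\tau)}{\tau^{-1}\int_0^\tau B\,dt},\qquad\text{that is,}\qquad \mathcal F(\tau)\ge1-\int_0^\tau B\,dt. \tag{1}
$$

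They showed that starting their derivation from a monotone function of $\mathcal F$ leads back to Eq. (1), and concluded that an improvement requires a different fidelity. Reference [7] has since applied Eq. (1) to the Bures fidelity of mixed initial states.

A second line of work compares distances with path lengths. Taddei *et al.* [8] used the quantum Fisher information, and Campaioli *et al.* [9] used the Hilbert–Schmidt norm. García-Pintos *et al.* [10] refined the Fisher bound for pure initial states by resolving the initial state in the eigenbasis of the evolved one.

A third line uses only initial data, as the MT bound does. Such bounds were given for Lindblad dynamics by del Campo *et al.* [11] and by Kobayashi and Yamamoto [12]. Related results involve the variance of a non-Hermitian Hamiltonian [13] or norm constraints on the whole generator [14]. To our knowledge, the optimal MT bound for Lindblad dynamics in terms of initial data has not been found.

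Here we first let the estimate of $\dot{\mathcal F}$ depend on the current fidelity, and determine the best such estimate (Theorems 1 and 2). This improves the QSLs of Refs. [6,7] without changing the fidelity. We then solve the initial-data problem exactly for time-independent Lindblad generators and arbitrary mixed states (Theorem 3).

Sections II and III collect the facts about fidelities that we need. Section IV contains the results and proofs, and Sec. V applies them to the damped Jaynes–Cummings model. Section VI compares them with earlier work, and Sec. VII concludes.

## II. Bures fidelity

The Hilbert space $\mathcal H$ is finite dimensional, $\hbar=1$, and $\dot\rho_t=L_t(\rho_t)$. The Bures fidelity [15] is

$$
F_B(\rho,\sigma)=\Big(\operatorname{Tr}\sqrt{\sqrt\rho\,\sigma\sqrt\rho}\Big)^2,
$$

and $F_B(t)=F_B(\rho_0,\rho_t)$. We assume that $\rho_t$, $\sqrt{F_B(t)}$ and $\sqrt{1-\operatorname{Tr}\rho_t^2}$ are absolutely continuous. This holds for every real-analytic trajectory.

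Put $X_t=\sqrt{\rho_0}\,\rho_t\sqrt{\rho_0}$ and $G_t=\sqrt{\rho_0}\,X_t^{-1/2}\sqrt{\rho_0}$, with the inverse taken on the support. For almost all $t$,

$$
\frac{d}{dt}\sqrt{F_B}=\tfrac12\operatorname{Tr}G_t\dot\rho_t,\qquad G_t\ge0,\qquad \operatorname{Tr}\rho_tG_t=\sqrt{F_B},\qquad \operatorname{Tr}\rho_tG_t^2\le1. \tag{2}
$$

The derivative formula appears in Ref. [7]. To check it at any rank, let $\Pi$ project onto the support of $X_t$. Then $\operatorname{Tr}\sqrt{X_s}\ge\operatorname{Tr}\sqrt{\Pi X_s\Pi}$, with equality at $s=t$. Both sides therefore have the derivative $\frac12\operatorname{Tr}X_t^{-1/2}\dot X_t$ at $s=t$. The last relation in Eq. (2) follows from $G_t\rho_tG_t=\sqrt{\rho_0}\,\Pi\sqrt{\rho_0}$.

## III. Alternative fidelity measures

Let $c_t=\operatorname{Tr}\rho_0\rho_t$ and $P_t=\operatorname{Tr}\rho_t^2$. Every fidelity used in the QSLs of Ref. [6] has the form

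$$
\mathcal F(t)=\alpha_tc_t+\beta_t,\qquad \alpha_t>0. \tag{3}
$$

The table gives the coefficients and the smallest $B(t)$ obtained there.

| Fidelity | $\alpha_t$ | $\beta_t$ | $B(t)$ |
|---|---|---|---|
| $F_B$, pure $\rho_0$ | $1$ | $0$ | $\Vert\dot\rho_t\Vert_{\rm op}$ |
| Super-fidelity $\mathcal F_s$ [16] | $1$ | $\sqrt{(1-P_0)(1-P_t)}$ | $\Big(1+\sqrt{\frac{1-P_0}{1-P_t}}\Big)\Vert\dot\rho_t\Vert_{\rm op}$ |
| Operator fidelity $\mathcal F_o$ [17] | $(P_0P_t)^{-1/2}$ | $0$ | $2\Vert\dot\rho_t\Vert_{\rm HS}/\sqrt{P_t}$ |
| Alternative fidelity $\mathcal F_a$ [5] | $1+\sqrt{\frac{(1-P_0)(1-P_t)}{P_0P_t}}$ | $0$ | $\lvert\dot\alpha_t\rvert c_t+\alpha_t\sqrt{P_0}\,\Vert\dot\rho_t\Vert_{\rm HS}$ |

We have $|\dot P_t|\le2\|\dot\rho_t\|_{\rm op}$, $|\dot P_t|\le2\sqrt{P_t}\|\dot\rho_t\|_{\rm HS}$ and $c_t\le\sqrt{P_0P_t}$. Hence, in all four rows,

$$
B(t)\ge\alpha_tr_t+|\dot\alpha_t|c_t+|\dot\beta_t|,\qquad r_t=\min\big\{\|\dot\rho_t\|_{\rm op},\sqrt{P_0}\,\|\dot\rho_t\|_{\rm HS}\big\}. \tag{4}
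$$

We also use $\mathcal F_s\ge F_B$, with equality for qubits and whenever one state is pure [16].

## IV. Analytical results

A *rate* for $\mathcal F(t)$ is a function $R(t,f)$ such that $-\dot{\mathcal F}(t)\le R(t,\mathcal F(t))$ almost everywhere. We set $R=-\infty$ outside its stated domain. An absolutely continuous curve $z$ is *admissible* if $z(0)=\mathcal F(0)$ and $-\dot z\le R(t,z)$ almost everywhere. The *floor* $\underline{\mathcal F}(\tau)$ is the infimum of $z(\tau)$ over admissible curves.

**Proposition 1.** *We have $\mathcal F(\tau)\ge\underline{\mathcal F}(\tau)$, and lowering the rate cannot lower the floor. Let $D(t,f)$ be continuously differentiable with $\partial_fD>0$, or of the form $\alpha_tf+\beta_t$ with absolutely continuous coefficients and $\alpha_t>0$. Then $R\,\partial_fD-\partial_tD$ defines a rate for $D(t,\mathcal F(t))$, whose floor is $D(\tau,\underline{\mathcal F}(\tau))$.*

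*Proof.* The curve $\mathcal F$ is admissible, and lowering $R$ shrinks the set of admissible curves. By the chain rule, $z\mapsto D(t,z)$ is an order-preserving bijection between the admissible curves of the two problems. ∎

For $R=B(t)$ and time-independent $D$, this is Theorem 1 of Ref. [6], up to the sign of $D$. The first time at which the floor reaches a target fidelity is a QSL time. In the time-averaged convention of Eq. (1), the corresponding quantity is $\tau_{\rm QSL}=\tau[1-\mathcal F(\tau)]/[1-\underline{\mathcal F}(\tau)]$. A higher floor gives a stronger QSL in either convention.

A *splitting* of a velocity $\dot\rho$ at a state $\rho$ is a representation

$$
\dot\rho=-K\rho-\rho K^\dagger+J,\qquad J\ge0. \tag{5}
$$

Its *jump rate* $\gamma$ and *drift* $\Delta\ge0$ are defined by

$$
\gamma=\operatorname{Tr}J,\qquad \Delta^2=\operatorname{Tr}K\rho K^\dagger-|\operatorname{Tr}K\rho|^2 .
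$$

Adding an imaginary constant to $K$ changes nothing. Since $\operatorname{Tr}\dot\rho=0$, we may therefore assume $\operatorname{Tr}K\rho=\gamma/2$. Three examples will be used.

- *Fisher splitting.* Write $\dot\rho=\frac12(\Lambda\rho+\rho\Lambda)$ with $\Lambda$ Hermitian, and take $K=-\Lambda/2$ and $J=0$. Then $\gamma=0$ and $\Delta=\sqrt I/2$, where $I=\operatorname{Tr}\rho\Lambda^2$ is the quantum Fisher information.
- *Lindblad splitting.* For a Hamiltonian $H$ and jump operators $V_j$ [18], take $K=iH+\frac12\sum_jV_j^\dagger V_j$ and $J=\sum_jV_j\rho V_j^\dagger$.
- *Pure-state splitting.* If $\rho$ is pure, take $J=(1-\rho)\dot\rho(1-\rho)$ and $K=-\dot\rho-\gamma/2$. Then $\gamma$ and $\Delta$ are the mean and standard deviation of $-\dot\rho$ in the state $\rho$.

**Theorem 1.** *For $0\le f\le1$, let*

$$
R_B(t,f)=\inf\big\{\gamma f+2\Delta\sqrt{f(1-f)}\big\}, \tag{6}
$$

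*where the infimum runs over the splittings of $\dot\rho_t$ at $\rho_t$.*

*(a) $R_B$ is a rate for $F_B$, for every initial state.*

*(b) Let $\rho_t$ be invertible and $0<f<1$. There is a state $\sigma$ on $\mathcal H\oplus\mathbb C$ with $F_B(\sigma,\rho_t)=f$ and $-\frac{d}{dt}F_B(\sigma,\rho_t)=R_B(t,f)$. Thus no smaller function of $(\rho_t,\dot\rho_t,f)$ is valid for all such reference states.*

*(c) Suppose in addition that $\dot\rho_t\ne0$, and let $\lambda_{\max}>0$ be the largest eigenvalue of $\Lambda$. Then $R_B(t,f)\le\sqrt{If(1-f)}$, and the inequality is strict exactly when*

$$
f<\frac{\lambda_{\max}^2}{\lambda_{\max}^2+I}. \tag{7}
$$

*Proof.* (a) Write $\rho=\rho_t$, $G=G_t$ and $f=F_B(t)$. By Eqs. (2) and (5),

$$
-\operatorname{Tr}G\dot\rho=\gamma\sqrt f+2\operatorname{Re}\operatorname{Tr}\big[(G-\sqrt f)(K-\gamma/2)\rho\big]-\operatorname{Tr}GJ\le\gamma\sqrt f+2\Delta\sqrt{1-f}. \tag{8}
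$$

We used $\operatorname{Tr}GJ\ge0$, the Cauchy–Schwarz inequality and $\operatorname{Tr}\rho(G-\sqrt f)^2\le1-f$. Multiplying by $\sqrt f$ proves (a).

(b) Maximize $-\operatorname{Tr}G\dot\rho$ over the compact convex set defined by $G\ge0$, $\operatorname{Tr}\rho G=\sqrt f$ and $\operatorname{Tr}\rho G^2\le1$. The point $G=\sqrt f\,\mathbb 1$ is strictly feasible, so a maximizer satisfies the Karush–Kuhn–Tucker conditions. That is, there are $J\ge0$, $\mu\in\mathbb R$ and $\nu\ge0$ with

$$
\dot\rho=J-\mu\rho-\nu(G\rho+\rho G),\qquad \operatorname{Tr}GJ=0,\qquad \nu(1-\operatorname{Tr}\rho G^2)=0 .
$$

This is a splitting with $K=\mu/2+\nu G$, $\gamma=\mu+2\nu\sqrt f$ and $\Delta=\nu\sqrt{1-f}$. It gives equality in Eq. (8). Since Eq. (8) holds for all splittings, $-\sqrt f\operatorname{Tr}G\dot\rho=R_B(t,f)$.

Put $\sigma=G\rho G\oplus(1-\operatorname{Tr}\rho G^2)$ and $M=\sqrt\rho\,G\sqrt\rho$. Then

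$$
\sqrt{F_B(\sigma,\rho_s)}=\operatorname{Tr}\sqrt{M\rho^{-1/2}\rho_s\rho^{-1/2}M}.
$$

At $s=t$ this equals $\operatorname{Tr}M=\sqrt f$. Differentiating on the support of $M$ gives $\frac12\operatorname{Tr}G\dot\rho$, as required.

(c) The inequality comes from the Fisher splitting. For that splitting, equality in Eq. (8) holds only at $G=\sqrt f-\sqrt{(1-f)/I}\,\Lambda$. This operator fails to be positive semidefinite exactly under condition (7). The claim follows because the maximum in (b) is attained. ∎

**Corollary 1.** *Suppose that at almost all times there is a splitting with jump rate at most $\gamma>0$ and drift at most $\Delta$. With $\theta=\arccos\sqrt{F_B(\tau)}$,*

$$
\tau\ge T(\theta):=\int_0^\theta\frac{d\vartheta}{\Delta+\frac\gamma2\cot\vartheta}
=\frac{\Delta\theta-\frac\gamma2\ln\!\big(\cos\theta+\frac{2\Delta}{\gamma}\sin\theta\big)}{\Delta^2+\gamma^2/4}. \tag{9}
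$$

*A qubit with time-dependent damping attains this bound.*

*Proof.* Separate variables in Theorem 1(a) and substitute $f=\cos^2\vartheta$. For equality, take $\rho_t=\operatorname{diag}(f,1-f)$ with $f(0)=1$ and $-\dot f=\gamma f+2\Delta\sqrt{f(1-f)}$. It has the splitting $J=\operatorname{diag}(0,\gamma)$, $K=\frac\gamma2+\Delta\operatorname{diag}\big(\sqrt{(1-f)/f},-\sqrt{f/(1-f)}\big)$. ∎

We turn to the fidelities of Sec. III. The negative part of a Hermitian operator $X$ is denoted by $X_-$.

**Theorem 2.** *Let*

$$
R_c(t,c)=\inf_{\mu,\nu\in\mathbb R}\Big\{\mu c+\nu+\sqrt{P_0}\,\big\|(\dot\rho_t+\mu\rho_t+\nu)_-\big\|_{\rm HS}\Big\}. \tag{10}
$$

*(a) $R_c(t,c)$ is the maximum of $-\operatorname{Tr}\sigma\dot\rho_t$ over states $\sigma$ with purity $P_0$ and $\operatorname{Tr}\sigma\rho_t=c$, and is $-\infty$ if there are none. It is therefore the smallest rate for $c_t$ determined by $(\rho_t,\dot\rho_t,P_0,c)$.*

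*(b) For each fidelity in the table, the smallest rate determined by these data has the floor $\alpha_\tau\underline c(\tau)+\beta_\tau$. All of them thus give the same QSL, $c_\tau\ge\underline c(\tau)$.*

*(c) For each row of the table, and with $\ell=\int_0^\tau\|\dot\rho_t\|_{\rm HS}\,dt$,*

$$
\alpha_\tau\underline c(\tau)+\beta_\tau\ge1-\int_0^\tau B\,dt,\qquad \underline c(\tau)\ge\tfrac12\big(P_0+P_\tau-\ell^2\big). \tag{11}
$$

*Proof.* (a) The expression in braces is the maximum of

$$
-\operatorname{Tr}\sigma\dot\rho_t+\mu(c-\operatorname{Tr}\sigma\rho_t)+\nu(1-\operatorname{Tr}\sigma)
$$

over the compact convex set $\sigma\ge0$, $\operatorname{Tr}\sigma^2\le P_0$. The minimax theorem gives the claim for purity at most $P_0$. By convexity of the numerical range, some pure state has the same expectations of $\rho_t$ and $\dot\rho_t$ as the maximizer. A suitable mixture of these two states has purity exactly $P_0$.

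(b) The coefficients in Eq. (3) and their derivatives are determined by $(\rho_t,\dot\rho_t,P_0)$. Proposition 1 therefore maps the rates for $c_t$ onto those for $\mathcal F$, preserving their order.

(c) Let $z$ be admissible for $R_c$. By (a), $z\ge0$ and $-\dot z\le r_t$. The same holds for $\tilde z=\min\{z,c_t\}$. Equation (4) gives $-\frac{d}{dt}(\alpha_t\tilde z+\beta_t)\le B(t)$, and integration proves the first inequality.

For the second, put $e=P_0+P_t-2z$ and let $\sigma$ be a maximizer in (a) at $(t,z(t))$. Then $e=\|\rho_t-\sigma\|_{\rm HS}^2$ and

$$
\dot e\le2\operatorname{Tr}(\rho_t-\sigma)\dot\rho_t\le2\sqrt e\,\|\dot\rho_t\|_{\rm HS}.
$$

Since $e(0)=0$, we get $e(\tau)\le\ell^2$. ∎

We now consider time-independent generators, for which one splitting at $t=0$ suffices. Fix $\tau>0$. Call a pair $(u,v)$ with $u\ge0$ *allowed* if

$$
w(k)=k^2+u\cos k\tau+v>0\quad\text{for all real }k.
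$$

Define

$$
S(u,v)=\frac1{2\pi}\int_{-\infty}^{\infty}\ln\frac{w(k)}{k^2}\,dk,\qquad
\Phi_\tau(\gamma,\Delta)=\sup\frac{\gamma S(u,v)-v-\gamma^2/4-\Delta^2}{u}, \tag{12}
$$

where the supremum is over allowed pairs with $u>0$. Write $\Phi^+_\tau=\max\{\Phi_\tau,0\}$, and note that $S(0,v)=\sqrt v$.

Let $\mathcal W$ be the Sobolev space of functions $y:[0,\infty)\to\mathbb C^m$ with $y,y'\in L^2$. Let $\hat y$ be the Laplace transform, and put $a_y(t)=\operatorname{Re}\int_0^\infty\langle y(x),y(x+t)\rangle\,dx$.

The next proof uses two classical tools: Szegő–Wiener–Hopf factorization [19] and the translation model of a contraction semigroup [20]. The extremal density has the form familiar from maximum-entropy spectral analysis [21].

**Proposition 2.** *(a) For every allowed pair and every $y\in\mathcal W$,*

$$
\|y'\|^2+u\,a_y(\tau)+v\|y\|^2\ge S(u,v)\,|y(0)|^2. \tag{13}
$$

*For each $\gamma>0$, equality holds for a real scalar function with $y(0)=\sqrt\gamma$ and $|\hat y(ik)|^2=\gamma/w(k)$.*

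*(b) Let $e^{t\mathcal A}$ be a contraction semigroup on a finite-dimensional Hilbert space. Let $\xi$ be a unit vector with $\langle\xi,\mathcal A\xi\rangle=-\gamma/2$ and $\|\mathcal A\xi\|^2=\gamma^2/4+\Delta^2$. Then $\operatorname{Re}\langle\xi,e^{\tau\mathcal A}\xi\rangle\ge\Phi_\tau(\gamma,\Delta)$.*

*Proof.* (a) Let $\mathbb H^2$ be the Hardy space of Laplace transforms of $L^2(0,\infty)$. It is stable under multiplication by bounded analytic functions on $\operatorname{Re}s>0$. By Plancherel's theorem, a product of two of its elements integrates to zero along the imaginary axis.

The even function $\varphi(k)=\ln[w(k)/(k^2+1)]$ is smooth, and both $\varphi$ and $\varphi'$ are $O(k^{-2})$. Its inverse Fourier transform $h$ is therefore real, even and in $L^1\cap L^2$. Put

$$
\eta(s)=\int_0^\infty h(x)e^{-sx}dx,\qquad W(s)=(s+1)e^{\eta(s)}.
$$

The function $\eta$ is bounded, belongs to $\mathbb H^2$, and satisfies $2\operatorname{Re}\eta(ik)=\varphi(k)$. Hence $|W(ik)|^2=w(k)$. Also $\frac1{2\pi}\int\varphi\,dk=S-1$.

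Let $y_0=y(0)$, and let $\zeta=(s+1)\hat y-y_0$ be the transform of $y'+y$. On the imaginary axis, expanding the squares gives

$$
|W\hat y-y_0|^2=|\zeta|^2+(u\cos k\tau+v-1)|\hat y|^2-2\operatorname{Re}\big\langle y_0,(e^\eta-1)(\zeta+y_0)\big\rangle .
$$

In the last term, write

$$
(e^\eta-1)(\zeta+y_0)=\eta y_0+(e^\eta-1)\zeta+(e^\eta-1-\eta)y_0 .
$$

The second and third summands are products of two $\mathbb H^2$ functions, so they integrate to zero. Using $\|y'+y\|^2=\|y'\|^2+\|y\|^2-|y_0|^2$, we obtain the identity

$$
\frac1{2\pi}\int|W\hat y-y_0|^2dk=\|y'\|^2+u\,a_y(\tau)+v\|y\|^2-S|y_0|^2 .
$$

This proves Eq. (13), with equality for $\hat y=\sqrt\gamma/W$. For that choice, $(s+1)\hat y-\sqrt\gamma=\sqrt\gamma(e^{-\eta}-1)\in\mathbb H^2$, so $y\in\mathcal W$ and $y(0)=\sqrt\gamma$. The function $y$ is real because $h$ is real.

(b) Put $\mathcal A_\epsilon=\mathcal A-\epsilon$ and $\mathcal V=(-\mathcal A_\epsilon-\mathcal A_\epsilon^\dagger)^{1/2}$. The map $\chi\mapsto\mathcal Ve^{x\mathcal A_\epsilon}\chi$ is an isometry into $L^2$, because

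$$
|\mathcal Ve^{x\mathcal A_\epsilon}\chi|^2=-\frac{d}{dx}\|e^{x\mathcal A_\epsilon}\chi\|^2 .
$$

The image $y$ of $\xi$ thus has $\|y\|=1$, $\|y'\|=\|\mathcal A_\epsilon\xi\|$, $|y(0)|^2=\gamma+2\epsilon$ and $a_y(\tau)=\operatorname{Re}\langle\xi,e^{\tau\mathcal A_\epsilon}\xi\rangle$. Insert these values in Eq. (13) and let $\epsilon\downarrow0$. ∎

**Theorem 3.** *Let $L$ be a time-independent Lindblad generator and $\rho_0$ any state. Let $\gamma$ and $\Delta$ belong to any splitting of $L(\rho_0)$ at $\rho_0$.*

*(a) For all $\tau>0$,*

$$
F_B(\tau)\ge\Phi_\tau^+(\gamma,\Delta)^2. \tag{14}
$$

*(b) For all $\gamma,\Delta,\tau>0$, the right-hand side is the infimum of $F_B(\tau)$ over finite-dimensional systems with initial jump rate $\gamma$ and drift at most $\Delta$. One jump operator suffices, and the nonzero eigenvalues of $\rho_0$ may be prescribed arbitrarily.*

*(c) For $\gamma,\Delta>0$, Eq. (14) is strictly stronger than Eq. (9), in that $T(\arccos\Phi_\tau^+)<\tau$.*

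*Proof.* (a) Suppose first that $\rho_0$ is invertible. Give the matrices the inner product $\langle Y,Z\rangle=\operatorname{Tr}Y^\dagger\rho_0^{-1}Z$, in which $\xi=\rho_0$ is a unit vector. Put

$$
C=K-J\rho_0^{-1},\qquad \mathcal A(Y)=L(Y)+CY .
$$

Equation (5) gives $\mathcal A\xi=-\rho_0K^\dagger$. Hence $\langle\xi,\mathcal A\xi\rangle=-\gamma/2$ and $\|\mathcal A\xi\|^2=\gamma^2/4+\Delta^2$.

To show that $e^{t\mathcal A}$ is contractive, we use a block construction like that for two-sided master equations [22]. On $2\times2$ block matrices, consider the generator

$$
X\mapsto(\mathrm{id}_2\otimes L)(X)+\hat CX+X\hat C^\dagger,\qquad \hat C=\operatorname{diag}(C,0).
$$

By the Trotter formula, its semigroup is completely positive. The upper right block evolves under $\mathcal A$ and the lower right block under $L$. The upper left block evolves under $L_1(Y)=L(Y)+CY+YC^\dagger$. Since $L_1(\rho_0)=-J$,

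$$
e^{tL_1}\rho_0=\rho_0-\int_0^te^{sL_1}J\,ds\le\rho_0 .
$$

For any $Y$, put $Y_t=e^{t\mathcal A}Y$. Evolving the positive block matrix below from $t=0$, and then enlarging its upper left block to $\rho_0$, we find

$$
\begin{pmatrix}\rho_0&Y_t\\ Y_t^\dagger&e^{tL}(Y^\dagger\rho_0^{-1}Y)\end{pmatrix}\ge0. \tag{15}
$$

The trace of the Schur complement gives $\|Y_t\|\le\|Y\|$, which is contractivity.

For $Y=\rho_0$, Eq. (15) implies $Y_t=\sqrt{\rho_0}\,U\sqrt{\rho_t}$ with $\|U\|_{\rm op}\le1$. Therefore

$$
|\langle\xi,e^{t\mathcal A}\xi\rangle|=|\operatorname{Tr}Y_t|\le\sqrt{F_B(t)},
$$

and Proposition 2(b) gives Eq. (14).

If $\rho_0$ is singular, let $d=\dim\mathcal H$ and $\rho^\epsilon=(1-\epsilon)\rho_0+\epsilon\mathbb 1/d$, with eigenvalues $p_i\ge\epsilon/d$. Put $Z=[L(\mathbb 1)+K+K^\dagger]/d$, and let the Hermitian operator $M$ solve $M\rho^\epsilon+\rho^\epsilon M=-\epsilon Z$. Then $(K+M,(1-\epsilon)J)$ is a splitting of $L(\rho^\epsilon)$ at $\rho^\epsilon$, and

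$$
\operatorname{Tr}\rho^\epsilon M^2=\frac{\epsilon^2}2\sum_{i,j}\frac{|Z_{ij}|^2}{p_i+p_j}=O(\epsilon).
$$

Its jump rate and drift thus tend to $\gamma$ and $\Delta$. For each fixed $(u,v)$, the bound passes to the limit by continuity of $F_B$.

(b) Fix $u\ge0$. As $v$ runs through its allowed range, $\frac\gamma{2\pi}\int dk/w$ decreases from $\infty$ to $0$. The divergence occurs because $w$ acquires a real zero at the lower endpoint. Let $v(u)$ be the value at which this quantity equals $1$. It is smooth by the implicit function theorem.

Let $y_u$ be the extremal function of Proposition 2(a) for $(u,v(u))$, so that $\|y_u\|=1$. Put

$$
\Psi(u)=\gamma S(u,v(u))-v(u)-\frac{\gamma^2}4,\qquad a_u=a_{y_u}(\tau)=\frac\gamma{2\pi}\int\frac{\cos k\tau}{w(k)}\,dk .
$$

Because $\gamma\,\partial_vS=1$ at $v(u)$, we have $\Psi'(u)=a_u$. Equality in Eq. (13) reads

$$
\delta_u:=\|y_u'\|^2-\gamma^2/4=\Psi(u)-ua_u .
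$$

At $u=0$ we have $v=\gamma^2/4$, $\Psi(0)=\delta_0=0$ and $a_0=e^{-\gamma\tau/2}$.

The condition $w(\pi/\tau)>0$ gives $v>u-\pi^2/\tau^2$, while $S\le\sqrt{u+v}$. Hence $\Psi(u)\to-\infty$ as $u\to\infty$, so $a_u$ vanishes somewhere. Let $u_1>0$ be the first point at which $a_u=0$ or $\delta_u=\Delta^2$. In the second case $a_{u_1}=[\Psi(u_1)-\Delta^2]/u_1\le\Phi_\tau$. In both cases,

$$
0\le a_{u_1}\le\Phi_\tau^+. \tag{16}
$$

It remains to realize these functions by finite systems. Take $u<u_1$, so that $\delta_u<\Delta^2$. Polynomials times $e^{-x}$ are dense in $\mathcal W$. Indeed, $y\mapsto(y(0),y'+y)$ is an isomorphism onto $\mathbb C\oplus L^2$, and the Laguerre functions are complete. After a normalization and a small dilation, we can therefore approximate $y_u$ in $\mathcal W$ by a real function $y=p(x)e^{-bx}$ with

$$
\|y\|=1,\qquad y(0)^2=\gamma,\qquad \|y'\|^2-\gamma^2/4<\Delta^2 .
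$$

Let $\mathcal E\subset L^2$ consist of the polynomials of degree at most $\deg p$ times $e^{-bx}$. On $\mathcal H=\mathcal E\oplus\mathbb C|g\rangle$, define

$$
K\phi=-\phi',\qquad V\phi=\phi(0)|g\rangle\quad(\phi\in\mathcal E),\qquad K|g\rangle=V|g\rangle=0 .
$$

Integration by parts gives $K+K^\dagger=V^\dagger V$, so $K=iH+\frac12V^\dagger V$ with $H$ Hermitian. For $\rho_0=|y\rangle\langle y|$, the Lindblad splitting has jump rate $\gamma$ and drift below $\Delta$.

Every jump ends in the stationary state $|g\rangle$, and $e^{-\tau K}$ acts on $\mathcal E$ by translation. Hence $F_B(\tau)=a_y(\tau)^2$. Letting $y\to y_u$ and $u\uparrow u_1$, and using Eq. (16), proves optimality. Tensoring with an idle system gives $\rho_0$ any nonzero eigenvalues without changing the jump rate, the drift or $F_B$.

(c) Take $y=y_{u_1}$ and $a(s)=a_y(s)$. Write $y'=-\frac\gamma2y-\chi$, where $\chi\perp y$ and $\|\chi\|\le\Delta$. Let $y^s$ be the right translate of $y$ by $s$, extended by zero. It is a unit vector, and

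$$
-a'(s)=\tfrac\gamma2a(s)+\langle y^s,\chi\rangle\le\tfrac\gamma2a(s)+\Delta\sqrt{1-a(s)^2}.
$$

Equality requires $y^s\in\operatorname{span}\{y,\chi\}$. Distinct translates are linearly independent because $y(0)\neq0$, so equality holds for at most one $s>0$.

Integrate up to the first time at which $a(s)=a_{u_1}$, which is at most $\tau$. This gives $T(\arccos a_{u_1})<\tau$, and Eq. (16) finishes the proof. ∎

**Corollary 2.** *For $0<\Delta\tau\le\pi/2$, $\Phi_\tau(0,\Delta)=\cos\Delta\tau$. For fixed $\gamma,\tau>0$ and $\Delta\to0$,*

$$
\Phi_\tau(\gamma,\Delta)=e^{-\gamma\tau/2}-\frac{\sqrt2\,\Delta}{\gamma}\sqrt{1-e^{-\gamma\tau}\big(1+\gamma\tau+\tfrac12\gamma^2\tau^2\big)}+O(\Delta^2). \tag{17}
$$

*Proof.* For $\gamma=0$ we have

$$
\Phi_\tau=\sup_{u>0}\ \min_k\big[\cos k\tau+(k^2-\Delta^2)/u\big]\le\cos\Delta\tau .
$$

The minimum may be restricted to $|k|\tau\le\pi$, where $\cos k\tau$ is convex in $k^2$. Equality therefore holds at $u=2\Delta/(\tau\sin\Delta\tau)$.

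For $\gamma>0$, the function $S$ is jointly concave. Hence $\Psi(u)=\max_v[\gamma S-v]-\gamma^2/4$ is concave, and $\Phi_\tau=\sup_{u>0}[\Psi(u)-\Delta^2]/u$. Using

$$
\frac1{2\pi}\int\frac{\cos kx\,dk}{(k^2+\gamma^2/4)^2}=\frac{(2+\gamma x)e^{-\gamma x/2}}{\gamma^3}\qquad(x\ge0),
$$

we find

$$
m:=-\Psi''(0)=-\gamma\big(S_{uu}-S_{uv}^2/S_{vv}\big)=\gamma^{-2}\big[1-e^{-\gamma\tau}(1+\gamma\tau+\tfrac12\gamma^2\tau^2)\big]>0 .
$$

The function $\Psi(u)/u=e^{-\gamma\tau/2}-mu/2+O(u^2)$ is nonincreasing, so only small $u$ matter as $\Delta\to0$. Optimizing at $u\simeq\Delta\sqrt{2/m}$ gives Eq. (17). ∎

**Corollary 3.** *Let $L$ be a time-independent Lindblad generator.*

*(a) Equation (14) holds for $\mathcal F_s$ and is optimal for it.*

*(b) We have $c_\tau\ge P_0\,\Phi_\tau^+(\hat\gamma,\hat\Delta)^2$, where $\hat\gamma$ and $\hat\Delta$ belong to the Lindblad splitting at $\hat\rho=\rho_0^2/P_0$. This is optimal for every $P_0$, and it bounds $\mathcal F_o$ and $\mathcal F_a$ through Eq. (3).*

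*(c) For $\rho_0=|\psi\rangle\langle\psi|$, Eq. (14) also holds when $\gamma$ and $\Delta$ are the mean and standard deviation of $-L^\dagger(\rho_0)$ in $\psi$.*

*Proof.* Part (a) follows from $\mathcal F_s\ge F_B$ and the pure examples of Theorem 3(b).

For (b), let $K$ be that of the Lindblad splitting. Dropping the terms with jumps gives $\rho_\tau\ge e^{-\tau K}\rho_0e^{-\tau K^\dagger}$. By the Cauchy–Schwarz inequality,

$$
c_\tau\ge\|\sqrt{\rho_0}\,e^{-\tau K}\sqrt{\rho_0}\|_{\rm HS}^2\ge P_0\,|\operatorname{Tr}\hat\rho\,e^{-\tau K}|^2 .
$$

Apply Proposition 2(b) to left multiplication by $-K$ on Hilbert–Schmidt space, with $\xi=\sqrt{\hat\rho}$. The examples with an idle system show optimality.

For (c), shift the jump operators so that $\langle\psi|V_j|\psi\rangle=0$, adjusting $H$ to keep $L$ fixed. Then $-L^\dagger(\rho_0)\psi=K^\dagger\psi+\frac\gamma2\psi$. Apply Proposition 2(b) to $\mathcal A=-K^\dagger$, using $\sqrt{F_B(\tau)}\ge|\langle\psi|e^{-\tau K^\dagger}|\psi\rangle|$. ∎

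## V. Quantum speed limits in a physical model

In the resonant damped Jaynes–Cummings model [18], with coupling $\kappa$ and spectral width $\lambda$, the excited-state amplitude obeys

$$
\ddot q_t+\lambda\dot q_t+\tfrac12\kappa\lambda q_t=0,\qquad q_0=1,\quad\dot q_0=0 .
$$

The atom undergoes amplitude damping with survival probability $x_t=q_t^2$ and rate $\Gamma_t=-\dot x_t/x_t$. This rate is nonnegative up to the first zero $t_1$ of $q_t$. For $\kappa\le\lambda/2$ we have $t_1=\infty$.

### A. One atom in a mixed state

Take $\rho_0=\frac p2\mathbb 1+(1-p)|1\rangle\langle1|$. Reference [6] finds that its QSLs are not tight for $p>0$, and that revivals destroy tightness also for $p=0$.

For $\tau\le t_1$ the state moves monotonically along a segment. Then $\ell=\|\rho_\tau-\rho_0\|_{\rm HS}$, and Eq. (11) gives $\underline c(\tau)=c_\tau$.

For $\tau>t_1$ we have $x_\tau\le\exp(-2\pi\lambda/\sqrt{2\kappa\lambda-\lambda^2})$. If $\kappa\le41\lambda$, this is at most $e^{-2\pi/9}<\frac12$. The Bloch vectors of $\rho_0$ and $\rho_\tau$ are then antiparallel, so $c_\tau$ is the least overlap that $\rho_\tau$ has with any state of purity $P_0$. By Theorem 2(a), no admissible curve goes below it.

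Theorem 2 is thus exact for all four fidelities, all $p$ and all times whenever $\kappa\le41\lambda$. The path-length bounds of Refs. [8,9] cease to be exact at the first revival.

### B. Several atoms

Let each of several atoms have its own reservoir, and let $\rho_0$ be any state with exactly $n\ge2$ excitations. The state $\rho_t$ commutes with the excitation number $\hat N$, and its $n$-excitation block is $x_t^n\rho_0$. Hence $F_B(t)=x_t^n$.

For $t<t_1$, the choice

$$
K=\tfrac12n\Gamma_t,\qquad J=\Gamma_t\Big[\sum_j\sigma_-^{(j)}\rho_t\sigma_+^{(j)}+(n-\hat N)\rho_t\Big]\ge0
$$

is a splitting with $\gamma=n\Gamma_t$ and $\Delta=0$. Theorem 1 therefore gives the exact floor $x_t^n$.

The distribution of $\hat N$ is binomial, so $I\ge n\dot x_t^2/[x_t(1-x_t)]$. The Fisher floor is then at most

$$
\cos^2\min\{\sqrt n\arccos q_t,\ \pi/2\}.
$$

This is strictly below $x_t^n$ for $0<t<t_1$, because $-\vartheta^{-2}\ln\cos\vartheta$ is strictly increasing. It reaches zero while the true fidelity is still positive.

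The norm bounds also lose exactness. For two atoms in $|11\rangle$, we have $\|\dot\rho_t\|_{\rm op}=2|\dot x_t|\max\{x_t,1-x_t\}$. When $x_t<\frac12$, the best norm or singular-value floor of Refs. [2,6,7] is $x_t^2-2(x_t-\frac12)^2$, whereas ours is $x_t^2$.

### C. Markovian limit

For $\lambda\to\infty$ the rate is constant, $\Gamma_t=\kappa$. An excited atom driven by $H=\frac\Omega2\sigma_x$ has $\gamma=\kappa$ and $\Delta=\Omega/2$. Equations (14) and (17) apply, and they remain valid if the ground state is given arbitrary time-independent Lindblad couplings to further levels. At $\Omega=0$ they give the exact value $e^{-\kappa\tau}$. The floors of Refs. [11,12] reach zero no later than $\tau=1/\kappa$.

## VI. Analysis and discussion

### A. Bounds that use the trajectory

The first inequality in Eq. (11) shows that Theorem 2 implies Theorems 2–5 of Ref. [6] on every trajectory. The second shows that it implies the bound of Ref. [9]. By Theorem 2(b), the differences between the QSLs found for $\mathcal F_s$, $\mathcal F_o$ and $\mathcal F_a$ in Ref. [6] disappear once each rate is estimated optimally.

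The gain over Eq. (1) can be arbitrarily large. For a smooth trajectory with mixed $\rho_0$ and $\dot\rho_0\ne0$, the quantity $1-\mathcal F_s(\tau)$ is of order $\tau^2$. Equation (1) then gives $\tau_{\rm QSL}/\tau\to0$ as $\tau\to0$. Equation (11) gives $\mathcal F_s-\underline{\mathcal F_s}=o(\tau^2)$, so our ratio tends to $1$.

The Fisher splitting reproduces the bound of Taddei *et al.* [8]. Theorem 1(c) says exactly when jumps improve on it.

Some estimates use more information about $\rho_0$. The strongest in Ref. [7] is $|\dot F_B|\le\sum_i\omega_is_i$. Here $\omega_i$ are the eigenvalues of $\sqrt{F_B}\,G_t$ and $s_i$ the singular values of $\dot\rho_t$, both in decreasing order. Our method accepts this information too. For any traceless Hermitian $E$ and any splitting of $\dot\rho_t-E$, Eq. (8) and the trace rearrangement inequality give

$$
-\dot F_B\le\gamma F_B+2\Delta\sqrt{F_B(1-F_B)}+\sum_i\omega_i\lambda_i(-E),
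$$

where $\lambda_i$ are the signed eigenvalues in decreasing order. Already $E=\dot\rho_t$ is at least as good as Ref. [7]. It is strictly better when $\rho_0$ and $\rho_t$ are invertible and $\dot\rho_t\ne0$, since then all $\omega_i$ are positive and the last $\lambda_i$ is negative. For pure $\rho_0$, the estimate of Ref. [10] can be applied to $E$ in the same way.

### B. Bounds that use initial data

For a pure initial state, take $\gamma$ and $\Delta$ as in Corollary 3(c), and put $A=\|L^\dagger(\rho_0)\|_{\rm HS}$. Del Campo *et al.* [11] use the rate $A$. Kobayashi and Yamamoto [12] use the rate $\gamma+A\sqrt{2(1-f)}$.

Since $A^2\ge\gamma^2+2\Delta^2$, both rates are at least $\gamma f+2\Delta\sqrt{f(1-f)}$. For the first this follows from the Cauchy–Schwarz inequality. Equation (9) therefore implies both bounds. For time-independent generators and $\gamma,\Delta>0$, Theorem 3(c) improves strictly on all three.

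The variance of a non-Hermitian Hamiltonian and the no-jump amplitude have been used in QSLs before [13], as has the positivity of the jump contribution [14]. What is new here is the optimization over all splittings of the velocity, its exactness, and the optimal function $\Phi_\tau$.

### C. Scope of the optimality statements

Theorems 1 and 2 are optimal at each instant for the stated data. They do not assert that the integrated floor is attained on every trajectory. Theorem 3 gives an infimum over all finite dimensions, so a stronger bound may hold in a fixed dimension. We make no claim about limits in terms of the mean energy.

## VII. Concluding remarks

Fidelity-based QSLs can be improved without changing the fidelity. The optimal rate for the Bures fidelity follows from splitting the velocity into drift and jumps. The optimal rates for the three generalized fidelities all reduce to one constraint on $\operatorname{Tr}\rho_0\rho_t$.

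For time-independent Lindblad dynamics, Eq. (14) keeps both defining features of the MT bound: it needs only initial data, and it is the best bound in terms of those data. Two questions remain open. One is the corresponding optimum in a fixed dimension. The other is the optimum when the entire initial velocity $L(\rho_0)$ is prescribed.

## References

1. L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945); N. Margolus and L. B. Levitin, Physica D **120**, 188 (1998).
2. S. Deffner and E. Lutz, Phys. Rev. Lett. **111**, 010402 (2013).
3. S.-x. Wu and C.-s. Yu, arXiv:2003.12758.
4. Z. Sun, J. Liu, J. Ma and X. Wang, Sci. Rep. **5**, 8444 (2015).
5. A. Ektesabi, N. Behzadi and E. Faizi, Phys. Rev. A **95**, 022115 (2017).
6. T. M. Osán, Y. Alvarez, M. Portesi and P. W. Lamberti, arXiv:2509.04283.
7. *Quantum speed limits based on Bures fidelity for arbitrary mixed initial states*, arXiv:2612.39783.
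8. M. M. Taddei, B. M. Escher, L. Davidovich and R. L. de Matos Filho, Phys. Rev. Lett. **110**, 050402 (2013).
9. F. Campaioli, F. A. Pollock and K. Modi, Quantum **3**, 168 (2019).
10. L. P. García-Pintos, S. B. Nicholson, J. R. Green, A. del Campo and A. V. Gorshkov, Phys. Rev. X **12**, 011038 (2022).
11. A. del Campo, I. L. Egusquiza, M. B. Plenio and S. F. Huelga, Phys. Rev. Lett. **110**, 050403 (2013).
12. K. Kobayashi and N. Yamamoto, Phys. Rev. A **102**, 042606 (2020); see also K. Kobayashi, arXiv:2507.02501.
13. F. Impens, F. M. D'Angelis, F. A. Pinheiro and D. Guéry-Odelin, arXiv:2106.05155; T. Nishiyama and Y. Hasegawa, arXiv:2404.16392; N. Hörnedal, O. A. Prośniak, A. del Campo and A. Chenu, arXiv:2405.13913.
14. O. A. Prośniak and K. Życzkowski, arXiv:2610.42131; A. Fernández de Bobadilla, G. Müller-Rigat, M. Hontarenko and K. Życzkowski, arXiv:2612.31474.
15. A. Uhlmann, Rep. Math. Phys. **9**, 273 (1976); R. Jozsa, J. Mod. Opt. **41**, 2315 (1994).
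16. J. A. Miszczak, Z. Puchała, P. Horodecki, A. Uhlmann and K. Życzkowski, Quantum Inf. Comput. **9**, 103 (2009); P. E. M. F. Mendonça *et al.*, Phys. Rev. A **78**, 052330 (2008).
17. X. Wang, C.-S. Yu and X. X. Yi, Phys. Lett. A **373**, 58 (2008).
18. H.-P. Breuer and F. Petruccione, *The Theory of Open Quantum Systems* (Oxford University Press, 2007).
19. H. Dym and H. P. McKean, *Gaussian Processes, Function Theory, and the Inverse Spectral Problem* (Academic Press, 1976).
20. P. D. Lax and R. S. Phillips, *Scattering Theory* (Academic Press, 1967).
21. J. Chover, J. Math. Mech. **10**, 927 (1961); J. P. Burg, *Maximum Entropy Spectral Analysis*, Ph.D. thesis, Stanford University (1975).
22. S. Gammelmark and K. Mølmer, Phys. Rev. Lett. **112**, 170401 (2014).
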